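# The Forced Pendulum Is Polynomial-Space Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura constructed a Lipschitz continuous differential equation whose solution is polynomial-space complete. We show that the same complexity occurs in textbook equations specified by a *constant number* of rational parameters. Predicting the overdamped pendulum $h'=f(t)-\sin h$ to constant accuracy is **PSPACE**-complete when $f$ is a two-frequency trigonometric polynomial of fixed degree. For forced oscillators $y''+\varphi(y)=f(t)$ there is a dichotomy: prediction takes polynomial time if the restoring force is affine, and is **PSPACE**-complete for every other analytic restoring force. The proof spreads a quantified formula over the roots of one polynomial congruence of degree 18, and uses interference to let the forcing act only at those roots. It also gives completeness for the stability of Hill's equation and for a single driven qubit.

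**Keywords:** computable analysis; forced oscillators; Hill's equation; Josephson junction; phase locking; polynomial congruences; polynomial space.

## 1. Introduction

Let $f\colon\mathbf R\to\mathbf R$ be a finite sum of sinusoids, and consider
$$h(0)=0,\qquad h'(t)=f(t)-\sin h(t).\tag{1}$$
This equation describes a pendulum without inertia under a torque $f$. It is also the standard model of an overdamped Josephson junction. Its right-hand side is entire and has Lipschitz constant 1 in $h$. Its solutions never cross, so it is not chaotic. We ask how hard it is to find $h(T)$ from the binary digits of $T$ and of the parameters of $f$.

Answering a question of Ko [17], Kawamura [14] proved that a polynomial-time computable Lipschitz equation can have a **PSPACE**-complete solution. His right-hand side contains a program that evaluates Boolean formulas. Later **PSPACE**-completeness results also use equations designed to run programs. This leaves open whether the obstacle is ever met in the small equations that are studied for their own sake.

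We show that it is. Section 2 fixes the model, and Section 3 states the two main theorems, one for (1) and one for general nonlinear oscillators. Section 4 contains the central construction. Section 5 states consequences for other classical equations, and Section 6 supplies the remaining proofs. Section 7 discusses earlier work and what is left open.

## 2. Computational complexity of explicit equations

### 2.1. Inputs and completeness

A *trigonometric sum with $H$ harmonics* is a function
$$f(t)=\sum_{k=1}^H\bigl(A_k\cos2\pi\omega_kt+B_k\sin2\pi\omega_kt\bigr),$$
given by the rationals $A_k,B_k,\omega_k$ in binary. It is a *two-frequency sum of degree $D$* if, for some given $\omega$ and $\omega'$, every $\omega_k$ has the form $j\omega+j'\omega'$ with integers $|j|,|j'|\le D$. For fixed $D$, such a function has a bounded number of parameters.

Real numbers can only be approximated, so our decision problems come with a promised gap. A promise problem is **PSPACE**-*complete* if it can be solved in polynomial space and every language in **PSPACE** has a polynomial-time many-one reduction to instances satisfying the promise. Polynomial-time computability of real numbers and functions is as in [18].

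### 2.2. Conventions for the reductions

Fix a **PSPACE**-complete language $L$, and write $L(u)\in\{0,1\}$ for the answer on input $u$. A quantity is *moderate* if it is at most $2^{p(|u|)}$ for a polynomial $p$ independent of $u$. "Bounded" means bounded independently of $u$. The letter $C$ stands for absolute constants.

We will introduce a bounded number of parameters, one after another. In an estimate such as $O(1/\nu)$, the implied factor is moderate and depends only on objects fixed before $\nu$. A moderate value of $\nu$ therefore pushes the error below the reciprocal of any moderate number fixed earlier.

The real coefficients we produce are obtained from rationals and finitely many polynomial-time computable constants by arithmetic and square roots. They can be approximated in polynomial time, and we round them at the end.

## 3. The question and the main results

Equation (1) is the projection of a linear system [3, 10]. For real $a$ and complex $b$, put
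$$\mathsf A(a,b)=\begin{pmatrix}ia/2&b\\ \bar b&-ia/2\end{pmatrix},\qquad R(\alpha)=\exp\mathsf A(\alpha,0)=\begin{pmatrix}e^{i\alpha/2}&0\\0&e^{-i\alpha/2}\end{pmatrix}.$$
The *propagator* $U_A$ of a matrix function $A$ is the solution of $U'=AU$, $U(0)=\mathbf 1$. If $(z,\bar z)^{\mathsf T}$ is a nonzero solution of the system with coefficient $\mathsf A(a,b)$, then $h=2\arg z$ satisfies
$$h'=a+2\operatorname{Im}(be^{-ih}).\tag{2}$$
Hence the solution of (1) is $h=2\arg(U_{11}+U_{12})$, where $U$ is the propagator of $\mathsf A(f,1/2)$.

If $f$ has period $T$, the pendulum is called *phase-locked* when some solution of the differential equation advances by a multiple of $2\pi$ in one period. This happens exactly when $|\operatorname{tr}U(T)|\ge2$.

**Theorem 1.** *There is a constant $D$ such that the following problems are* **PSPACE***-complete for two-frequency sums $f$ of degree $D$.*

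1. *Given $f$ and a rational $T>0$, decide whether $\cos h(T)>-1/4$ or $\cos h(T)<-3/4$.*
2. *Given $f$ and a rational period $T$ of $f$, decide whether $|\operatorname{tr}U(T)|\ge3$ (locked) or $|\operatorname{tr}U(T)|\le1$ (not locked).*

If the time, amplitudes and frequencies are polynomially bounded, Taylor methods solve these problems in polynomial time [22]. The question is whether long times can be reached by a shortcut, as they can for a harmonic oscillator. Theorem 1 says that they cannot, unless $\mathbf P=\mathbf{PSPACE}$.

The second theorem shows that this is not a peculiarity of the sine. Fix a compact interval $I$ of positive length and a function $\varphi$ that is real analytic and polynomial-time computable near $I$. Assume that $\varphi'>0$ somewhere in $I$, so that the force is restoring there. Consider
$$y''+\varphi(y)=f(t).\tag{3}$$
An instance of *prediction* consists of a trigonometric sum $f$, rationals $T,y(0),y'(0),r$, and an integer $n$ in unary. We are promised that on $[0,T]$ the solution stays in $I$ and the propagator of the linearized equation has norm at most $2^n$. We are also promised that $|y(T)-r|\ge2^{-n}$. The task is to decide whether $y(T)>r$.

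**Theorem 2.** *If $\varphi$ is affine, prediction for (3) is in* **P***. For every other $\varphi$ it is* **PSPACE***-complete, even when the number of harmonics of $f$ is bounded by an absolute constant.*

This covers the undamped pendulum and the Duffing, Toda and Morse oscillators. In the hard instances, the forcing differs from a constant by an exponentially small amount.

## 4. Proof of Theorem 1

We prove hardness here and defer the upper bound to Section 6.1. The argument descends from the differential equation to arithmetic. Section 4.2 obtains the two-frequency forcing from a sum of oscillations with polynomial phases. Section 4.3 obtains that sum from a matrix product over the roots of a congruence. Section 4.4 shows that this product is hard to evaluate.

### 4.1. Two estimates

We use the operator norm. A $2\times2$ matrix of determinant 1 has the same norm as its inverse.

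**Lemma 3.** *Let $A,B$ be piecewise continuous on an interval containing $0$, with $\operatorname{tr}A=0$ and $\|U_A\|\le K$.*

*(a) If $K^2\int\|B-A\|\le1$, then $\|U_B-U_A\|\le2K^3\int\|B-A\|$.*

*(b) Let $F(\tau,x)$ be $C^1$ and $2\pi$-periodic in $\tau$, with mean $A(x)$. Suppose that $K$, the length of the interval, $\|F\|$ and $\|\partial_xF\|$ are moderate. If $B(x)=F(\nu x,x)+E(x)$, then*
$$U_B=U_A+O(1/\nu+\sup\|E\|),$$
*provided $1/\nu+\sup\|E\|$ is below the reciprocal of a suitable moderate number.*

*Proof.* (a) The matrix $U_A^{-1}U_B$ is the propagator of $U_A^{-1}(B-A)U_A$. Apply Grönwall's inequality and $e^x-1\le2x$ for $0\le x\le1$.

(b) For any small differentiable $W$, the matrix $(\mathbf 1+W)^{-1}U_B$ solves the system with coefficient
$$(\mathbf 1+W)^{-1}(B+BW-W').\tag{4}$$
Take $W(x)=\nu^{-1}\int_0^{\nu x}(F(\tau,x)-A(x))\,d\tau$. The integrand and its $x$-derivative are periodic with mean zero. So $W=O(1/\nu)$ and $W'=F(\nu x,x)-A+O(1/\nu)$. Thus (4) equals $A+O(1/\nu+\sup\|E\|)$, and (a) applies. ∎

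We also use the following change of frame, which is checked by differentiation. For real $\chi$ with $\chi(0)=0$,
$$R(-\chi)\,U_{\mathsf A(a+\chi',\,b)}=U_{\mathsf A(a,\,e^{-i\chi}b)}.\tag{5}$$

### 4.2. Two frequencies suffice

Define $\theta>0$ by $\cosh^2\theta=2+\sqrt2$, and write $\mathsf c=\cosh\theta$, $\mathsf s=\sinh\theta$. The *pulse* with angle $\alpha$ is
$$g_\alpha=\exp\mathsf A(0,\theta e^{i\alpha})=R(\alpha)\,g\,R(-\alpha),\qquad g=g_0=\begin{pmatrix}\mathsf c&\mathsf s\\ \mathsf s&\mathsf c\end{pmatrix}.$$
Note that $g_{\alpha+\pi}=g_\alpha^{-1}$. The two possible answers will be represented by
$$M_0=R(\pi),\qquad M_1=R(\pi/2)\,g^{-1}R(\pi/2)\,g.$$
The first row of $M_1$ is $(i\mathsf c^2-\mathsf s^2,\ (i-1)\mathsf{cs})$. This gives the following values.

| $M$ | $\operatorname{tr}M$ | $\cos(2\arg(M_{11}+M_{12}))$ | $\operatorname{Re}(M_{11}-M_{12})$ |
|---|---|---|---|
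| $M_0$ | $0$ | $-1$ | $0$ |
| $M_1$ | $-2-2\sqrt2$ | $2\sqrt2-3\approx-0.172$ | $\mathsf{cs}-\mathsf s^2\approx0.457$ |

A system on $[0,2\pi]$ *decides $u$ within $\varepsilon$* if its propagator is moderate and lies within $\varepsilon$ of $M_{L(u)}$ at $2\pi$.

**Lemma 4.** *There is a constant $D$ with the following property. For each fixed $\varepsilon>0$, one can compute from $u$ in polynomial time positive integers $T,\lambda$ and a real function*
$$a(x)=\sum_{|j|,|j'|\le D}a_{jj'}\,e^{i(j+j'\lambda)x}$$
*with moderate coefficients, such that $\mathsf A(a,\beta/2)$ decides $u$ within $\varepsilon$, where $\beta=T/2\pi$.*

Hardness in Theorem 1 follows at once. The substitution $t=\beta x$ turns $\mathsf A(a,\beta/2)$ into $\mathsf A(f,1/2)$, where $f(t)=a(2\pi t/T)/\beta$ has period $T$ and base frequencies $1/T$ and $\lambda/T$. By Lemma 3(a), rounding the coefficients to polynomially many digits has a negligible effect. For small $\varepsilon$, the table separates the two answers in both problems.

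To prove Lemma 4, we first allow a richer class of coefficients. A *chirp sum of complexity $J$* is a function
$$\sum_{k=1}^J\rho_k(y)\,e^{i\psi_k(y)},$$
where $\rho_k,\psi_k$ are real polynomials of degree at most $J$. Chirp sums of bounded complexity are closed under addition, multiplication, conjugation and differentiation.

**Lemma 5.** *There is a constant $J$ with the following property. For each fixed $\varepsilon>0$, one can compute from $u$ in polynomial time a chirp sum $b$ of complexity $J$, with moderate coefficients, such that $\mathsf A(1/2,\ b(\sin x)\cos x)$ decides $u$ within $\varepsilon$.*

*Proof of Lemma 4.* Apply Lemma 5 with $\varepsilon/2$, and write
$$\hat b(x)=b(\sin x)\cos x=\sum_{k=1}^J\hat\rho_k(x)\,e^{i\hat\psi_k(x)}.$$
Here $\hat\rho_k,\hat\psi_k$ are real trigonometric polynomials of degree at most $J+1$.

We first turn the amplitudes into phases. For small $\eta>0$, let $\zeta_0,\dots,\zeta_{2J-1}$ be the functions $\hat\psi_k\pm(\eta\hat\rho_k-\pi/2)$. Then
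$$\frac1{2\eta}\sum_le^{i\zeta_l}=\sum_k\frac{\sin\eta\hat\rho_k}{\eta}\,e^{i\hat\psi_k}=\hat b+O(\eta^2).\tag{6}$$

Next we obtain this sum as an average. Let $\tau_l=(2l+1)\pi/2J$, for $0\le l<2J$, be the critical points of $\sin J\tau$. Let $e_l$ be the real trigonometric polynomial of degree at most $J$ that equals 1 at $\tau_l$ and vanishes at $0$ and at the other critical points. For large $\Omega\in\pi/4+2\pi\mathbf Z$, put
$$\Phi(\tau,x)=\Omega\sin J\tau+\sum_l\zeta_l(x)\,e_l(\tau).$$
The stationary phase theorem [13, Theorems 7.7.1 and 7.7.5] gives, for smooth periodic $w$,
$$\left|\frac1{2\pi}\int_0^{2\pi}w(\tau)e^{i\Omega\sin J\tau}d\tau-\frac1{J\sqrt{2\pi\Omega}}\sum_le^{(-1)^li(\Omega-\pi/4)}w(\tau_l)\right|\le\frac{C\|w\|_{C^2}}{\Omega}.$$
By our choice of $\Omega$, the exponentials in the sum equal 1. Choose an integer $T$ such that $\beta=T/2\pi$ is within 1 of $J\sqrt{2\pi\Omega}/\eta$. Taking $w=\exp(i\sum_l\zeta_le_l)$ and using (6), we get
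$$\frac\beta2\cdot\frac1{2\pi}\int_0^{2\pi}e^{i\Phi(\tau,x)}d\tau=\hat b(x)+O(\eta^2)+O(\Omega^{-1/2}),\tag{7}$$
uniformly in $x$. Fix $\eta$, and then $\Omega$, so that by Lemma 3(a) replacing $\hat b$ with the left side changes the propagator by at most $\varepsilon/4$.

Finally, for a large integer $\lambda$, let
$$a(x)=\frac12-\frac d{dx}\Phi(\lambda x,x).$$
This has the required form with $D=J+1$. The function $\chi(x)=-\Phi(\lambda x,x)$ vanishes at $0$ and $2\pi$. By (5), the propagator of $\mathsf A(a,\beta/2)$ is $R(\chi)$ times that of $\mathsf A(1/2,(\beta/2)e^{i\Phi(\lambda x,x)})$. By Lemma 3(b), we may replace the last entry with its mean (7), at a cost of $O(1/\lambda)\le\varepsilon/4$. ∎

### 4.3. Pulses at the roots of a congruence

We derive Lemma 5 from the following arithmetic statement. In it, the number $n$ does not depend on $j$.

**Lemma 6.** *From $u$ and a unary integer $j\ge1$, one can compute in polynomial time positive integers $m$, $N$, $S\ge2^j$, an integer $n\le\operatorname{poly}(|u|)$, and a polynomial $P\in\mathbf Z[s]$ of degree at most $18$, with the following properties. Let $s_1<\dots<s_t$ be the integers in $[-S,S]$ satisfying*
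$$P(s)\equiv0\pmod m.$$

1. *We have $t\le18^n$, and $1\le s_k\le2^{-j}S$ for all $k$.*
2. *There are angles $\gamma_k$ with $|\gamma_k-2\pi s_k/N|\le2^{-j}$ such that $g_{\gamma_t}\cdots g_{\gamma_1}=g^{L(u)}$.*
3. *Every partial product $g_{\gamma_k}\cdots g_{\gamma_1}$ has norm at most $e^{17\theta n}$.*

We therefore need a coefficient that delivers one pulse at each root and is negligible elsewhere. We build it from the Bessel function
$$\mathcal J(z)=\frac1{2\pi}\int_0^{2\pi}e^{-iz\sin\tau}d\tau.$$
It satisfies $|\mathcal J|\le1$, $|\mathcal J'|\le1$, and $|\mathcal J(z)|\le z^{-1/2}$ for $z>0$. By [8, 10.22.43],
$$I_0=\int_{\mathbf R}\mathcal J(v^4)\,dv=2^{-7/4}\,\frac{\Gamma(1/8)}{\Gamma(7/8)},$$
which is a positive, polynomial-time computable constant.

*Proof of Lemma 5.* Apply Lemma 6, with $j$ to be fixed in Step 4. Steps 1–3 take place on the real interval $-S\le s\le S$.

**Step 1: a gate that opens at the roots.** Let $P_1\ge1$ be a moderate integer bound for $|P'|/m$ on this interval. Put $V=2^j$ and $\delta=V^{-6}P_1^{-2}$. For large $\Lambda$, define
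$$G(s)=\frac{\sin^2\pi s+\delta\sin^2(\pi P(s)/m)}{\pi^2},\qquad b_1(s)=\frac{\theta\Lambda}{I_0}\,e^{2\pi is/N}\,\mathcal J\bigl(\Lambda^4G(s)^2\bigr).$$

We compare $b_1$ with an exact sequence of pulses. Call $[s_k-\frac12,s_k+\frac12]$ the $k$th *cell*. Let $b_*$ vanish outside the cells, and on the $k$th cell let
$$b_*(s)=c_\Lambda\,\Lambda\,e^{i\gamma_k}\mathcal J\bigl(\Lambda^4(s-s_k)^4\bigr).$$
The real number $c_\Lambda=\theta/I_0+O(1/\Lambda)$ is chosen so that the integral over the cell is $\theta e^{i\gamma_k}$.

Within a cell the matrices $\mathsf A(0,b_*(s))$ commute, so crossing the cell multiplies the propagator by exactly $g_{\gamma_k}$. Also, the integral of $|b_*|$ over a cell is at most $C$. Thus the propagator $U_*$ of $\mathsf A(0,b_*)$ satisfies
$$\|U_*\|\le K:=Ce^{17\theta n},\qquad U_*(s)=\begin{cases}\mathbf 1&\text{if }s\le0,\\ g^{L(u)}&\text{if }s\ge2^{1-j}S.\end{cases}\tag{8}$$

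Outside the cells, the integer $s_0$ nearest to $s$ is not a root, so $P(s_0)/m$ has distance at least $1/m$ from $\mathbf Z$. If $|s-s_0|\le1/(2mP_1)$, then $P(s)/m$ has distance at least $1/2m$ from $\mathbf Z$, and $\pi^2G\ge\delta/m^2$. Otherwise $\pi^2G\ge(mP_1)^{-2}$. In either case $1/G$ is moderate, independently of $\Lambda$. Hence $|b_1|\le C/(\Lambda G)=O(1/\Lambda)$ outside the cells.

On the $k$th cell put $v=\Lambda(s-s_k)$. Since $P(s_k)/m$ is an integer,
$$\Lambda^2G\ge4v^2/\pi^2,\qquad|\Lambda^2G-v^2|\le v^2\bigl(Cv^2/\Lambda^2+\delta P_1^2\bigr).$$
Consider the two functions $\mathcal J(\Lambda^4G^2)$ and $\mathcal J(v^4)$.

- For $|v|>V$, both are at most $C/v^2$ in absolute value. Their integrals over this range are at most $C/V$.
- For $|v|\le V$, they differ by at most $CV^4(V^2/\Lambda^2+V^{-6})$. The integral of this difference is at most $C/V+O(1/\Lambda)$.

Moreover, for $|v|\le V$ the phases $2\pi s/N$ and $\gamma_k$ differ by at most $2^{-j}+2\pi V/\Lambda$. Summing over all cells,
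$$\int|b_1-b_*|\le C\,18^n2^{-j}+O(1/\Lambda).\tag{9}$$

**Step 2: removing the Bessel function.** For large $\mu$, put
$$\chi(s)=\Lambda^4G(s)^2\sin\mu s,\qquad a_2=\chi',\qquad b_2(s)=\frac{\theta\Lambda}{I_0}\,e^{2\pi is/N}.$$
Both $a_2$ and $b_2$ are chirp sums of bounded complexity. The mean of $b_2e^{-i\Lambda^4G^2\sin\tau}$ over $\tau$ is $b_1$. So (5) and Lemma 3(b) give
$$R(-\chi)\,U_{\mathsf A(a_2,b_2)}=U_{\mathsf A(0,b_1)}+O(1/\mu).\tag{10}$$

**Step 3: removing the diagonal.** Let $a_\pm=\frac12\pm\frac14a_2$, so that $a_+^2-a_-^2=a_2/2$. For large $\nu$, put
$$d=a_+e^{i\nu s}+a_-e^{-i\nu s},\qquad w=-i\,(a_+e^{i\nu s}-a_-e^{-i\nu s}),\qquad b_3=b_2+\sqrt\nu\,d.$$
Again $b_3$ is a chirp sum of bounded complexity. Apply (4) with $B=\mathsf A(0,b_3)$ and $W=\nu^{-1/2}\mathsf A(0,w)$. We have
$$W'=\sqrt\nu\,\mathsf A(0,d)+O(\nu^{-1/2}),\qquad BW=\operatorname{diag}(d\bar w,\bar dw)+O(\nu^{-1/2}),$$
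and $d\bar w=ia_2/2+2a_+a_-\sin2\nu s$. Hence (4) equals
$$\mathsf A(a_2,b_2)+2a_+a_-\sin(2\nu s)\,\mathbf 1+O(\nu^{-1/2}).$$
The middle term has mean zero in the fast variable. Since $W=O(\nu^{-1/2})$, Lemma 3(b) gives
$$U_{\mathsf A(0,b_3)}=U_{\mathsf A(a_2,b_2)}+O(\nu^{-1/2}).\tag{11}$$

**Step 4: closing the period.** Let $b(y)=S\,b_3(Sy)$. The propagator of $\mathsf A(0,b(\sin x)\cos x)$ is $Y(x)=U_{\mathsf A(0,b_3)}(S\sin x)$. In particular $Y(2\pi)=\mathbf 1$. By (8)–(11) and Lemma 3(a), up to multiplication on the left by a matrix $R(\cdot)$, the matrix $Y(x)$ differs from $U_*(S\sin x)$ by at most
$$\epsilon_1=CK^3\,18^n2^{-j}+O(1/\Lambda)+O(1/\mu)+O(\nu^{-1/2}).$$

Put $Z=\mathsf A(1/2,0)$. The propagator of $\mathsf A(1/2,b(\sin x)\cos x)$ is $YX$, where $X$ is the propagator of $Y^{-1}ZY$. Define
$$H(x)=\begin{cases}g^{-L(u)}Z\,g^{L(u)}&\text{if }0\le x<\pi,\\ Z&\text{if }\pi\le x\le2\pi.\end{cases}$$
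The matrices $R(\cdot)$ commute with $Z$. The set where $0<\sin x<2^{1-j}$ has measure at most $C2^{-j}$. Therefore (8) yields
$$\int_0^{2\pi}\|Y^{-1}ZY-H\|\le CK\epsilon_1+CK^22^{-j}.$$
The propagator of $H$ is bounded by an absolute constant, and its value at $2\pi$ is
$$R(\pi/2)\,g^{-L(u)}R(\pi/2)\,g^{L(u)}=M_{L(u)}.$$

Now $K=2^{O(n)}$ does not depend on $j$. Take $j$ to be a large enough constant multiple of $n$, and then choose $\Lambda,\mu,\nu$ in this order. The smallness conditions of Lemma 3 then hold at every step, and Lemma 3(a) gives $\|X(2\pi)-M_{L(u)}\|\le\varepsilon$. The matrix $YX$ is moderate throughout. ∎

### 4.4. The product over the roots is hard

Barrington [1] evaluates formulas by commutators, moving from one group element to another by conjugation. We may conjugate only by the commuting matrices $R(\alpha)$, because the angle of a pulse must be a linear function of its position. The next lemma shows that this is enough.

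**Lemma 7.** *For each operation $\circ\in\{\wedge,\vee\}$ there are bits $c_1,\dots,c_{18}$ and angles $\alpha_1,\dots,\alpha_{18}$, with $e^{i\alpha_l}$ algebraic, such that*
$$g_{\alpha_{18}}^{\,x_{c_{18}}}\cdots g_{\alpha_1}^{\,x_{c_1}}=g^{\,x_0\circ x_1}\qquad\text{for all }x_0,x_1\in\{0,1\}.$$

*Proof.* Let $\phi=3\pi/4$. The matrix $gR(\phi)$ has determinant 1 and trace $2\mathsf c\cos(3\pi/8)=\sqrt2$, so its fourth power is $-\mathbf 1$. That power also equals $g_0g_\phi g_{2\phi}g_{3\phi}R(4\phi)$. Hence
$$v:=g_0g_\phi g_{2\phi}g_{3\phi}=-R(-3\pi)=R(-\pi).$$

Next consider $g_0g_\alpha g_\alpha g_0$. Conjugation by $R(\pi)$ inverts this matrix, so its diagonal entries are real. Its trace is
$$2\cosh^22\theta+2\sinh^22\theta\cos\alpha,$$
which takes all values between $2$ and $2\cosh4\theta$. Choose $\alpha$ to make the trace $2\cosh(\theta/2)$. The matrix is then conjugate, by some $R(\gamma)$, to $g^{1/2}=\exp\mathsf A(0,\theta/2)$. So $g^{1/2}$ is also a product of four pulses. Both $e^{i\alpha}$ and $e^{i\gamma}$ are algebraic.

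Since $vg^{-1/2}v^{-1}=g^{1/2}$, we have
$$(g^{1/2})^{x_0}\,v^{x_1}\,(g^{1/2})^{-x_0}\,v^{-x_1}=g^{x_0x_1}.$$
The inverse of a pulse is a pulse, so the left side expands into 16 factors of the required form. For $\wedge$, append $g_0^{x_0}g_\pi^{x_0}$. For $\vee$, use $g^{x_0}g^{x_1}(g^{x_0x_1})^{-1}$. ∎

*Proof of Lemma 6.* Quantified 3-CNF formulas are **PSPACE**-complete [24]. A clause holds exactly when its number of true literals plus two fresh bits can be made equal to 3. Quantify the fresh bits existentially and innermost, and add the resulting equations with weights $1,4,4^2,\dots$. The two sides of each equation differ by at most 3, so the sum holds only if all the equations do. Thus $L(u)$ is the truth value of a sentence
$$Q_nx_n\cdots Q_1x_1.\ \ w_1x_1+\dots+w_nx_n=w_0,$$
with $x_i\in\{0,1\}$ and integers $w_i$ computable in polynomial time. For level $i$, take the bits $c_{i,l}$ and angles $\alpha_{i,l}$ that Lemma 7 gives for $\wedge$ if $Q_i=\forall$, and for $\vee$ if $Q_i=\exists$.

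**Moduli.** Let $m_0>\sum_{i=0}^n|w_i|$ be a power of 2, and let $N\ge2\pi n2^j$ be a power of 3, both of polynomial length. Let $p_1<\dots<p_n$ be the first $n$ primes above 18. Put $Z_0=p_nm_0N$ and $B_0=19Z_0$. For $i=n,\dots,1$, let $q_i$ be the least power of $p_i$ satisfying
$$q_n\ge2^{j+3}B_0,\qquad q_i\ge2B_0\,q_{i+1}\quad(i<n).$$
Put $\Theta=q_1\cdots q_n$, $\Theta_i=\Theta/q_i$, $S=(\Theta-1)/2$ and $m=\Theta m_0$. All these numbers have polynomial length, and $S\ge2^j$.

**Digits.** Choose integers $n_{i,l}$ within 1 of $N\alpha_{i,l}/2\pi$. The number $\Theta_i$ is coprime to $p_im_0N$. By the Chinese remainder theorem, we can find $d_{i,l}$ with $d_{i,l}/\Theta_i$ an integer in $[lZ_0,(l+1)Z_0)$ and
$$d_{i,l}\equiv l\pmod{p_i},\qquad d_{i,l}\equiv c_{i,l}w_i\pmod{m_0},\qquad d_{i,l}\equiv n_{i,l}\pmod N.$$
For $\mathbf l=(l_n,\dots,l_1)\in\{1,\dots,18\}^n$, let $s(\mathbf l)=\sum_id_{i,l_i}$.

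Consecutive digits at level $i$ differ by at least $\Theta_i$. The lower levels contribute less than
$$B_0\sum_{i'<i}\Theta_{i'}\le B_0\Theta_i\sum_{k\ge1}(2B_0)^{-k}<\Theta_i.$$
So $s(\mathbf l)$ is strictly increasing in the lexicographic order of $\mathbf l$. Also
$$1\le s(\mathbf l)<2B_0\Theta_n\le2^{-j}S.$$

**The congruence.** Choose $P$, one coefficient at a time, so that
$$P(s)\equiv\prod_{l=1}^{18}(s-d_{i,l})\pmod{q_i}\quad(1\le i\le n),\qquad P(s)\equiv s-w_0\pmod{m_0}.$$
The digits at level $i$ are distinct modulo $p_i$, so they are the only roots of $P$ modulo $q_i$. The digits at all other levels are multiples of $q_i$. Hence the roots modulo $\Theta$ in the complete residue system $[-S,S]$ are exactly the numbers $s(\mathbf l)$. Such a number is a root modulo $m_0$ exactly when
$$\sum_iw_ic_{i,l_i}=w_0.\tag{12}$$
This proves property 1.

**The product.** Give the root $s(\mathbf l)$ the angle $\sum_i\alpha_{i,l_i}$. Modulo $2\pi$, this is within $2\pi n/N\le2^{-j}$ of $2\pi s(\mathbf l)/N$.

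Regard the tuples $\mathbf l$ as the leaves of an 18-ary tree. Fix $l_n,\dots,l_{i+1}$, and multiply the pulses of all roots in the corresponding subtree, with later roots on the left. We claim that the product is $g_\gamma^{\,\xi}$, where $\gamma=\sum_{i'>i}\alpha_{i',l_{i'}}$ and $\xi$ is the truth value of
$$Q_ix_i\cdots Q_1x_1.\ \sum_{i'}w_{i'}x_{i'}=w_0$$
under the assignment $x_{i'}=c_{i',l_{i'}}$ for $i'>i$. For $i=0$ this is (12). The induction step is Lemma 7 conjugated by $R(\gamma)$. The case $i=n$ gives property 2.

A proper initial segment of the leaves is a union of at most 17 whole subtrees from each level. Each subtree contributes the identity or a single pulse, of norm at most $e^\theta$. This gives property 3. ∎

## 5. Other versions of the problem

### 5.1. Parametric resonance and weak forcing

Hill's equation is
$$y''+V(t)\,y=0,\qquad V(t+1)=V(t).$$
Its *discriminant* $\Delta$ is the trace of the propagator over one period. All solutions are bounded if $|\Delta|<2$, and some grow exponentially if $|\Delta|>2$ [19].

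**Theorem 8.** *There is a constant $H$ such that the following problems are* **PSPACE***-complete.*

1. *Given a $1$-periodic trigonometric sum $V$ with $H$ harmonics, decide whether $|\Delta|\le1$ or $|\Delta|\ge3$.*
2. *The locking problem of Theorem 1, for sums $f$ with $H$ harmonics, all of frequency at most $1$, and with $\sup|f-5/4|$ below any fixed positive bound.*

The second part shows that large amplitudes and high frequencies are not the source of the difficulty. With a few more harmonics, a long period is enough.

### 5.2. Qubits, inertia and networks

Below, $\sigma_x$ and $\sigma_z$ are the Pauli matrices.

**Theorem 9.** *The following hold for a suitable constant $D$.*

1. *Let $i\psi'=(\sigma_x+f(t)\sigma_z)\psi$ and $\psi(0)=(1,0)^{\mathsf T}$, where $f$ is a two-frequency sum of degree $D$. Deciding whether $|\psi_2(T)|^2<0.1$ or $|\psi_2(T)|^2>0.4$ is* **PSPACE***-complete.*
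2. *The first problem of Theorem 1 is* **PSPACE***-hard for the damped pendulum $h''+\gamma h'+\sin h=f(t)$ started at rest at $0$. Here $\gamma$ is part of the input and $f$ is a two-frequency sum of degree $D$.*
3. *The same problem is* **PSPACE***-hard for the phase $h_0$ in a Kuramoto network $h_k'=\omega_k+\sum_lK_{kl}\sin(h_l-h_k)$ with a bounded number of oscillators. Here the frequencies, initial phases and nonnegative couplings are part of the input, and the couplings need not be symmetric.*

In particular, even a quantum computer cannot predict one driven qubit in time polynomial in the input length, unless $\mathbf{BQP}=\mathbf{PSPACE}$.

## 6. The remaining proofs

### 6.1. Upper bounds for the linear systems

The completeness claims in Theorems 1, 8 and 9 all concern a traceless $2\times2$ system $A$ whose entries are trigonometric sums. Let $E\ge2$ be a moderate bound for $T$, for the sum of the amplitudes, and for the products of $T$ with $\sup\|A\|$ and with the angular frequencies. Then $\|U_A\|\le e^E$.

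Replace $A$ by a Taylor polynomial $\tilde A$ of degree $CE^2$, with coefficients rounded to $\operatorname{poly}(E)$ digits, such that $\int_0^T\|A-\tilde A\|\le e^{-10E}$. By Lemma 3(a), this changes the propagator by at most $2e^{-7E}$. We have
$$U_{\tilde A}=\sum_{k\ge0}\mathcal T^k\mathbf 1,\qquad(\mathcal TX)(t)=\int_0^t\tilde AX,$$
and the first $CE$ terms give accuracy $e^{-7E}$.

These terms are polynomials of degree at most $CE^3$. On such polynomials, $\mathcal T$ acts by a matrix of size $\operatorname{poly}(E)$ with rational real and imaginary parts. Arithmetic, iterated sums and matrix powers are in uniform **NC** [7]. So the whole calculation needs space polylogarithmic in $E$, which is polynomial in the input length.

For the pendulum, $|U_{11}+U_{12}|\ge e^{-E}$, so this accuracy also suffices for $\cos h(T)$. This completes the proof of Theorem 1. ∎

### 6.2. Proof of Theorem 8

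A third frequency transfers the construction to a weak modulation of a steady rotation.

**Lemma 10.** *Fix constants $a_1\in\mathbf R\setminus\{0\}$ and $b_1\in\mathbf C\setminus\{0\}$. Take $a,\beta$ from Lemma 4. For a large moderate integer $\kappa$, put*
$$Q(x)=a(x)/a_1+\operatorname{Re}\bigl(\beta e^{2i\kappa x}/b_1\bigr).$$
*Then $\mathsf A(2\kappa,0)+Q\,\mathsf A(a_1,b_1)$ decides $u$ within $2\varepsilon$. Both $|Q|$ and the propagator have moderate bounds independent of $\kappa$.*

*Proof.* By (5), the propagator is $R(2\kappa x)$ times that of $Q\,\mathsf A(a_1,b_1e^{-2i\kappa x})$. The mean of this coefficient over the fast variable $2\kappa x$ is $\mathsf A(a,\beta/2)$. Apply Lemma 3(b), and note that $R(4\pi\kappa)=\mathbf 1$. ∎

For part 1 of the theorem, consider
$$y_{xx}+(\kappa^2+\kappa Q)\,y=0.\tag{13}$$
The variable $z=y_x/\kappa+iy$ satisfies $z_x=i\kappa z+\frac i2Q(z-\bar z)$. This is the system of Lemma 10 with $(a_1,b_1)=(1,-i/2)$. So the discriminant of (13) is close to $\operatorname{tr}M_{L(u)}$. Rescale the period to 1 and round the coefficients.

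For part 2, the matrix $\mathsf A(5/4,1/2)$ has determinant $9/64$ and is conjugate in $\mathrm{SU}(1,1)$ to $\mathsf A(3/4,0)$. The same conjugation takes $\mathsf A(1,0)$ to a matrix $\mathsf A(a_1,b_1)$. Invariance of traces of products gives $a_1=5/3$, and invariance of determinants gives $|b_1|=2/3$.

Put $t=8\kappa x/3$ and $f=5/4+3Q/(8\kappa)$. Then $\mathsf A(f,1/2)$, written in the variable $x$, is conjugate to the system of Lemma 10. The frequencies of $f$ are at most $3/8\pi$ for large $\kappa$, and $f-5/4=O(1/\kappa)$. Replacing the period $16\pi\kappa/3$ by a close rational, and rounding the amplitudes, is harmless by Lemma 3(a). ∎

### 6.3. Proof of Theorem 2

**The affine case.** If $\varphi$ has constant slope $\omega^2>0$, variation of constants reduces the problem to sines, cosines and integrals
$$\int_0^Te^{i\xi t}dt=Te^{i\xi T/2}\,\frac{\sin(\xi T/2)}{\xi T/2}.$$
These can be approximated in polynomial time, uniformly in $\xi$.

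**The upper bound.** Use Euler's method with step size and rounding errors $2^{-p}$, where $p$ is polynomial in the input length. The rounding errors are imposed on the slopes. This takes polynomial space, and the resulting polygon has defect $O(2^{-p})$.

Its difference $e$ from the exact solution $(y,y')$ satisfies the linearized equation with an inhomogeneous term $O(|e|^2+2^{-p})$. Between any two times, the linearized propagator has norm at most $2^{2n}$. As long as $|e|\le2^{-p/2}$, variation of constants therefore gives $|e|=O(2^{-p})$. For large $p$ this improves the assumed bound, which consequently holds on all of $[0,T]$.

**Hardness.** If $\varphi$ is not affine, there is a rational $y_*$ in the interior of $I$ with
$$\varphi'(y_*)=\omega^2>0,\qquad\gamma:=\varphi''(y_*)\ne0.$$
These derivatives are polynomial-time computable by finite differences. Take $Q$ as in (13), and use the time $t=\kappa x/\omega$, which runs up to $T=2\pi\kappa/\omega$. With $\varphi_2$ the quadratic Taylor polynomial of $\varphi$ at $y_*$, define
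$$y_0=y_*+\frac{\omega^2Q}{\gamma\kappa},\qquad f=y_0''+\varphi_2(y_0).$$
The function $f$ has a bounded number of harmonics and equals $\varphi(y_*)+O(1/\kappa)$. Moreover,
$$y_0''+\varphi(y_0)=f+O(\kappa^{-3}),\qquad\varphi'(y_0)=\omega^2(1+Q/\kappa)+O(\kappa^{-2}).$$

Put $\sigma=\kappa^{-3/2}$, and start the solution at $y(0)=y_0(0)+\sigma$, $y'(0)=y_0'(0)$. Round these values, $T$, and the parameters of $f$ so finely that the initial data, the final time and the forcing change by at most $\kappa^{-3}$. The difference $e=y-y_0$ then satisfies
$$e''+\omega^2(1+Q/\kappa)\,e=O\bigl(e^2+\kappa^{-2}|e|+\kappa^{-3}\bigr).\tag{14}$$

The left side is (13) in the new time, and its variable $z$ is $e'/\omega+ie$. Let $K\ge1$ be the bound on its propagator from Lemma 10. As long as $|e|\le2K\sigma$, the right side of (14) is $O(\kappa^{-3})$. Over a time $O(\kappa)$, it changes the homogeneous solution by $O(\kappa^{-2})$, which is much smaller than $\sigma$. So the bound $|e|\le2K\sigma$ persists until time $T$.

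The initial value of $z$ is $i\sigma$, up to rounding. With $M=M_{L(u)}$, we obtain
$$\bigl|e(T)/\sigma-\operatorname{Re}(M_{11}-M_{12})\bigr|\le C\varepsilon+O(\kappa^{-1/2}).$$
By the table in Section 4.2, a rational threshold $r$ close to $y_0(T)+\sigma/5$ separates the two answers, with a gap of at least $\sigma/10$.

The solution stays within $O(1/\kappa)$ of $y_*$, and hence in $I$. The coefficient $\varphi'(y)$ of the linearized equation differs from $\omega^2(1+Q/\kappa)$ by $O(\kappa^{-3/2})$, over a time $O(\kappa)$. By Lemma 3(a), its propagator is moderate. All promises thus hold with a polynomially large $n$. ∎

### 6.4. Proof of Theorem 9

For part 1, repeat Section 4 with the lower left entry of $\mathsf A(a,b)$ changed to $-\bar b$. All propagators are now unitary, and $(\mathsf c,\mathsf s)=(\cos\theta,\sin\theta)$. The sign enters in three places.

- In Step 3, the product $BW$ changes sign, so we exchange $a_+$ and $a_-$.
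- In Lemma 7, take $\cos^2\theta=2-\sqrt2$ and $\phi=\pi/4$. Again $\operatorname{tr}gR(\phi)=\sqrt2$, and now $v=R(\pi)$. The trace of $g_0g_\alpha^2g_0$ takes all values between $2\cos4\theta$ and $2$. Since $4\theta<\pi$, these include $2\cos(\theta/2)$.
- The off-diagonal entries of $M_1$ now have squared modulus $2\mathsf c^2\mathsf s^2=6\sqrt2-8\approx0.485$. Those of $M_0$ vanish.

The resulting coefficient is $\frac i2(a\sigma_z+\beta\sigma_y)$. Rescaling time by $t=\beta x/2$ and conjugating by a constant diagonal unitary gives the stated equation with $f=-a/\beta$.

For part 2, take $f$ from Section 4.2 and consider $\gamma^{-2}h''+h'+\sin h=f$. Since $h'(0)=0$, we have $|h'|\le1+\sup|f|$. The function $\tilde h=h+\gamma^{-2}h'$ solves (1) with forcing
$$f+\sin\tilde h-\sin h=f+O(\gamma^{-2}).$$
By Lemma 3(a), a moderate $\gamma$ preserves the answer. Rescaling time by $\gamma$ gives the stated form.

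For part 3, apply the computation of Step 3 to the system $\mathsf A(a,\beta/2)$ of Lemma 4, with an integer $\nu$. We obtain a system $\mathsf A(0,b)$ that decides $u$, where $b=\sum_lb_le^{in_lx}$ has a bounded number of terms. Its equation (2) is
$$h_0'=\sum_l2|b_l|\sin(h_l-h_0),\qquad h_l'=n_l,\qquad h_l(0)=\arg b_l.$$
After rounding, this is the required network. ∎

## 7. Related results and open problems

### 7.1. Other results on differential equations

The table places our theorems among earlier ones.

| Equation | Specification | Complexity |
|---|---|---|
| Lipschitz, on $[0,1]$ | a program | **PSPACE**-complete [14, 17] |
| $C^k$ with $k\ge2$, on $[0,1]$ | a program | can be hard for the counting hierarchy [16] |
| linear with constant coefficients, on $[0,1]$ | a program for the forcing | can be $\#\mathbf P$-complete [9] |
| polynomial, with a trajectory of polynomial length | coefficients | polynomial time [22] |
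| overdamped pendulum, Hill's equation, driven qubit | boundedly many harmonics | **PSPACE**-complete (Theorems 1, 8, 9) |
| $y''+\varphi(y)=f(t)$ | boundedly many harmonics | **P** for affine $\varphi$, otherwise **PSPACE**-complete (Theorem 2) |

Kawamura and Cook [15] extended the first row to the solution operator. Polynomial space has also been captured by purpose-built polynomial systems [4, 5] and by reachability in robust dynamical systems [2]. The closest result we know for a physical system is that of Reif and Tate [23], who prove **PSPACE**-hardness for charged particles whose number grows with the input. In our theorems the equation, its dimension and the number of its parameters are all fixed.

Several ingredients have a history. The gates of Lemma 7 adapt Barrington's method [1], which Cai and Furst [6] scaled up to polynomial space. Bartholdi, Figelius, Lohrey and Weiß [25] combine that method with subset sums to study compressed word problems. Packing a subset sum into the small roots of a congruence is the idea of Manders and Adleman [20], and Lemma 6 can be viewed as a noncommutative version of their **NP**-completeness theorem. Plaisted [21] proved **NP**-hardness results for sparse polynomials with a growing number of terms. The Bessel factor in Step 2 is the mechanism behind coherent destruction of tunnelling [11]. Step 3 is the standard way to generate a Lie bracket by fast oscillation [12].

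### 7.2. Limits of the results

Our theorems concern uniform problems with long time horizons. They do not imply Kawamura's theorem for a single function on $[0,1]$, and they do not answer his question about infinitely differentiable right-hand sides.

We have not tried to optimize the number of harmonics, and our constant is large. The smallest cases remain open. Is prediction hard for
$$h'=A_0+A_1\cos\omega_1t+A_2\cos\omega_2t-\sin h\,?$$
Is stability hard for Hill's equation with two nonconstant harmonics?

Finally, the reduction for Theorem 2 reads its answer from an exponentially small displacement, whereas Theorem 1 needs only constant accuracy. We do not know whether every nonlinear oscillator (3) is hard to predict to constant accuracy.
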